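\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\N}{\mathcal N}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title[Nilpotent elements of height at most 4]{Nilpotent elements of height at most 4\\ in graded Lie algebras and affine involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

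\begin{document}

\begin{abstract}
Gandini, M\"oseneder Frajria and Papi described the dimensions and the closures of the Borel orbits of nilpotent elements of height 2 by means of involutions in the affine Weyl group. We extend their theorem to every periodic grading of a simple Lie algebra, and we extend the partition into Borel orbits to a finite partition of the whole nilpotent cone. We compute the dimension of every piece. The closure order is the Bruhat order on involutions up to height 3, and it is given by a subword rule up to height 4. Neither bound can be raised. For the trivial grading we also compute the dimension of the Borel orbit attached to an arbitrary strongly orthogonal set of roots, and determine exactly when its closure is defined by a Bruhat inequality.
\end{abstract}

\maketitle

\section*{Introduction.}

Fix an algebraically closed field $\Bbbk$ of characteristic zero, a simply connected almost simple $\Bbbk$-group $G$, and an automorphism $\theta$ of $G$ of finite order $m$. Choose a primitive $m$-th root of unity $\omega$, and for $d\in\mathbb Z$ let $\g_d\subset\g$ be the $\omega^d$-eigenspace of $\theta$. The connected reductive group $G_0=G^\theta$ acts on the cone $\N$ of nilpotent elements of $\g_1$. We are interested in the action of a Borel subgroup $B_0\subset G_0$. For $m=1$ this is the action of a Borel subgroup $B\subset G$ on the usual nilpotent cone. For $m=2$ we obtain the isotropy representations of symmetric spaces, and $\mathbb Z$-gradings are included by taking $m$ large.

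Suppose first that $m=1$. A strongly orthogonal subset $S$ of the root system $\Phi$ defines a nilpotent element $e_S=\sum_{\beta\in S}e_\beta$, with characteristic $h_S=\sum_{\beta\in S}\beta^\vee$. It also defines an involution $\sigma_{\wh S}=\prod_{\beta\in S}s_{\beta-\delta}$ in the affine Weyl group. Gandini, M\"oseneder Frajria and Papi \cite[Theorem 1]{GMP} proved that
\begin{equation}\label{eq:gmp}
Be_R\subset\ol{Be_S}\iff\sigma_{\wh R}\le\sigma_{\wh S},
\qquad
\dim Be_S=\frac{\ell(\sigma_{\wh S})+|S|}{2},
\end{equation}
provided that $e_R$ and $e_S$ have height 2. Here the height of $x$ is the largest $r$ with $(\ad x)^r\ne0$. In general $e_S$ has height at most 4, and the orbits of height 4 are not spherical.

For arbitrary $m$, the loci that matter are
\[
\N_r=\{x\in\N \mid (\ad x)^{r+1}\g_{-2}=0\}.
\]
If $m=1$, or if $m=2$ and $r$ is even, $\N_r$ consists of the elements of height at most $r$.

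The grading defines a loop group $\wh G\subset G(\Bbbk((z)))$, with Iwahori subgroup $\wh B$ and affine Weyl group $\wh W$. Each $x\in\N$ determines an involution $\sigma(x)\in\wh W$ by the condition
\[
\exp(z^{-1}x)\in\wh B\,\sigma(x)\,\wh B .
\]
Strongly orthogonal sets $S$ of weights of $\g_1$ make sense for every $m$ (see Section~\ref{sec:prel}), and $\sigma(e_S)=\sigma_{\wh S}$. We call \emph{strata} the connected components of the fibers of $\sigma$, and write $\Sigma(x)$ for the stratum of $x$. For an involution $\sigma$ put $L(\sigma)=\frac12(\ell(\sigma)+\rk(1-\sigma))$.

Finally, let $\wh K\subset\wh G$ be the neutral component of the group of even loops, and let $v(x)$ be the $\wh K$-orbit of $\exp(z^{-1}x/2)\wh B$ in $\wh G/\wh B$. The $\wh K$-orbits are ordered by inclusion of closures. This order is given by a subword rule (Proposition~\ref{prop:subword} and Remark~\ref{rem:explicit}). Our main result reads as follows.

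\begin{mainthm}[see Theorems \ref{thm:strata}, \ref{thm:four}, \ref{thm:three} and Proposition \ref{prop:param}]\label{main1}
There are finitely many strata, and they are $B_0$-stable, locally closed, smooth and irreducible. Let $x,y\in\N$.
\begin{itemize}
\item[i)] We have
\[
\dim\Sigma(y)=L(\sigma(y))-\sum_{k\ge1}\dim\,(\ad y)^{4k+1}\g_{-2k}.
\]
In particular, $\dim\Sigma(y)=L(\sigma(y))$ if and only if $y\in\N_4$.
\item[ii)] If $y\in\N_4$, then $\ol{\Sigma(y)}$ is a union of strata, and $x\in\ol{\Sigma(y)}$ if and only if $v(x)\le v(y)$.
\item[iii)] If $y\in\N_3$, then $\Sigma(y)$ contains $e_S$ for a unique strongly orthogonal set $S$, and $x\in\ol{\Sigma(y)}$ if and only if $\sigma(x)\le\sigma(y)$.
\item[iv)] If $y\in\N_2$, then $\Sigma(y)=B_0y$.
\end{itemize}
\end{mainthm}

Already for $m=1$, none of the bounds 4, 3, 2 can be raised (Remark~\ref{rem:sharp}). On $\N_2$ we obtain \eqref{eq:gmp} for all gradings.

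\begin{maincor}
For every $m$, the $B_0$-orbits in $\N_2$ are parametrized by the strongly orthogonal sets $S$ with $e_S\in\N_2$. For such an $S$ and any strongly orthogonal $R$, we have $B_0e_R\subset\ol{B_0e_S}$ if and only if $\sigma_{\wh R}\le\sigma_{\wh S}$. Moreover $\dim B_0e_S=\frac12(\ell(\sigma_{\wh S})+|S|)$.
\end{maincor}

Outside $\N_2$ a stratum may contain several orbits, even infinitely many. Theorem~\ref{main1} shows that $\dim B_0y\le L(\sigma(y))$ for all $y\in\N$, and it describes the closure of every orbit for which equality holds: such an orbit lies in $\N_4$ and is dense in its stratum. For the orbits in \eqref{eq:gmp} we compute the defect with no hypothesis on the height.

\begin{mainthm}[see Section \ref{sec:orth}]\label{main2}
Let $m=1$, let $S\subset\Phi$ be strongly orthogonal, and put
\[
d(S)=\big|\{\gamma\in\Phi\mid\gamma(h_S)=4\}\big|+\big|\{\gamma\in\Phi\mid\gamma(h_S)\ge3,\ \gamma\notin S+\Phi^+\}\big|.
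\]
Then $\dim Be_S=\frac12(\ell(\sigma_{\wh S})+|S|)-d(S)$. The equality $\ol{Be_S}=\{x\in\N\mid\sigma(x)\le\sigma_{\wh S}\}$ holds if and only if $d(S)=0$.
\end{mainthm}

We do not give a criterion for $Be_R\subset\ol{Be_S}$ when $d(S)>0$. We prove instead that, in type $D_n$, any criterion for all pairs $R,S$ that compares numerical invariants needs exponentially many invariants (Proposition~\ref{prop:exp}).

The closest earlier results are \cite{GMP} and the theorem of Gandini, Maffei, M\"oseneder Frajria and Papi \cite{GMMP}, which gives \eqref{eq:gmp} inside an abelian ideal of $\fb$. From these papers we take the use of the double coset of $\exp(z^{-1}x)$ and the induction on descents, which goes back to Richardson and Springer \cite{RS}. Their main theorems are not used. Another parametrization in height 2 is due to Chaput, Fresse and Gobet \cite{CFG}. The link between small height and symmetric subgroups of a Levi subgroup was found by Panyushev \cite{Pa1}.

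The anti-involution $g(z)\mapsto g(-z)^{-1}$ was related to nilpotent orbits by Achar and Henderson \cite{AH}. When the characteristic of an orbit is a small coweight, their work identifies the orbit with a fixed locus in the affine Grassmannian (see \cite[\S2]{He}, and \cite{HK} for twisted analogues). Smallness already fails for the regular orbit of $\mathfrak{sl}_3$, and Proposition~\ref{prop:key} is our substitute in height 4. Iwahori orbits and transversal slices in the corresponding loop symmetric spaces have been studied by Chen and Yi \cite{CY1,CY2}.

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:K} adapts standard facts from \cite{Sp,RS} to the group $\wh K$. The strata are constructed in Section~\ref{sec:strata}, and their closures are determined in Sections~\ref{sec:four} and~\ref{sec:three}. Section~\ref{sec:orth} treats arbitrary strongly orthogonal sets for $m=1$.

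\section{Notation and preliminaries.}\label{sec:prel}

Fix a maximal torus $T_0\subset B_0$. A \emph{triple} for $e\in\N$ is an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\g_0$ and $f\in\g_{-1}$, the zero triple being allowed. By \cite{Vi}, triples exist and are unique up to the stabilizer $C_e\subset G_0$ of $e$. Moreover the orbit $G_0h$ determines $G_0e$, and $\N$ consists of finitely many $G_0$-orbits.

Given a triple, let $\g_d(i)$ be the $i$-eigenspace of $\ad h$ in $\g_d$; we call $i$ the \emph{weight}. Let $Q=MQ^u\subset G_0$ be the parabolic subgroup with $\fm=\g_0(0)$ and $\Lie Q^u=\g_0(>0)$. The usual $\mathfrak{sl}_2$-theory shows that $C_e=(C_e\cap M)(C_e\cap Q^u)$, that $C_e\cap M$ centralizes the triple, and that $Q^ue=e+\g_1(\ge3)$.

Set
\[
\wh G=\{g\in G(\Bbbk((z)))\mid\theta(g(\omega z))=g(z)\}.
\]
Its Lie algebra $\wh\g$ is the completed sum of the spaces $\wh\g_d=z^{-d}\g_d$. We call $d$ the \emph{degree}. It is the eigenvalue of $\partial=-z\frac{d}{dz}$. We write $\hat x=z^{-1}x$ for $x\in\g_1$, and $\hat f=zf$ for $f\in\g_{-1}$. Let $\wh P=\wh G\cap G(\Bbbk[[z]])=G_0\ltimes\wh P^u$ and $\wh B=B_0\wh P^u=T_0\ltimes\wh U$. Let $\wh U^-$ consist of the elements of $\wh G\cap G(\Bbbk[z^{-1}])$ whose value at $\infty$ lies in the maximal unipotent subgroup opposite to $B_0$.

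The \emph{roots} are the nonzero weights of $\wh\ft=\ft_0\oplus\Bbbk\partial$ in $\wh\g$. They form an affine root system \cite[Chapter 8]{Ka}. A root is real when it is nonzero on $\ft_0$, and then it has multiplicity one. The centralizer of $\ft_0$ in $\g$ is a Cartan subalgebra. The positive roots are the roots of $B_0$ together with those of \emph{negative} degree. Let $\wh N\subset\wh G$ be the normalizer of $\wh\ft$, so that $\wh W=\wh N/T_0$. For a real root $\alpha$, let $n_\alpha=\exp(-f_\alpha)\exp(e_\alpha)\exp(-f_\alpha)$ be the usual representative of $s_\alpha$.

We use the following standard facts \cite{Ku,PR}. The group $\wh G$ is the disjoint union of the sets $\wh Un\wh U$ with $n\in\wh N$. The Schubert varieties in $\wh G/\wh B$ are projective and are ordered by the Bruhat order. A subset is closed if it meets each of them in a closed set. The product map $\wh U^-\times\wh B\to\wh G$ is an open immersion. For a simple reflection $s$ with parahoric subgroup $\wh P_s$, the map $\wh G/\wh B\to\wh G/\wh P_s$ is a $\mathbb P^1$-bundle, whose fibers we call \emph{$s$-lines}.

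A nonzero $T_0$-weight $\beta$ of $\g_1$ corresponds to a real root $\hat\beta$ of degree 1. A set $S$ of such weights is \emph{strongly orthogonal} if $\hat\beta\pm\hat\beta'$ is not a root for distinct $\beta,\beta'\in S$. We then put $\wh S=\{\hat\beta\mid\beta\in S\}$ and $\sigma_{\wh S}=\prod_{\beta\in S}s_{\hat\beta}$. Adding the triples of the elements of $S$ gives a triple $(e_S,h_S,f_S)$. For any triple, set
\[
n_e=\exp(-\hat f)\exp(\hat e)\exp(-\hat f)\in\wh B\exp(\hat e)\wh B .
\]
For $e=e_S$ this is $\prod n_{\hat\beta}$. Hence $\sigma(e_S)=\sigma_{\wh S}$, and $\rk(1-\sigma_{\wh S})=|S|$.

Let $\sigma\in\wh W$ be an involution and $s=s_\alpha$ a simple reflection. Put $s\circ\sigma=s\sigma$ if $\sigma\alpha=\pm\alpha$, and $s\circ\sigma=s\sigma s$ otherwise. We call $s$ a \emph{descent} of $\sigma$ if $\sigma\alpha<0$.

\begin{lemma}[{\cite{RS}; see \cite[Lemmas 1.2 and 1.3]{GMP}}]\label{lem:lift}
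We have $s\circ\sigma<\sigma$ if $s$ is a descent of $\sigma$, and $s\circ\sigma>\sigma$ otherwise. In the first case $L(s\circ\sigma)=L(\sigma)-1$, and $\min(\tau,s\circ\tau)\le s\circ\sigma$ for every involution $\tau\le\sigma$.
\end{lemma}

\section{Orbits of the group of even loops}\label{sec:K}

For $a\in\wh G$ put $\bar a(z)=a(-z)$ and $\kappa(a)=\bar a^{-1}a$. The bar fixes $G_0$, preserves $\wh U$ and $\wh N$, and acts trivially on $\wh W$. Since it inverts $\kappa(a)$, we have $\kappa(a)\in\wh B\sigma(a)\wh B$ for an involution $\sigma(a)$. For $x\in\N$ put $j(x)=\exp(\hat x/2)\in\wh U^-$. Then $\kappa(j(x))=\exp\hat x$, so $\sigma(j(x))=\sigma(x)$.

Call $k\in\wh G$ \emph{even} if $\bar k=k$. Let $\wh K$ be the group of those $k$ which lie, together with $1$, in an algebraic family of even elements parametrized by an irreducible affine variety. It contains $G_0$. Write $[a]=\wh Ka\wh B/\wh B$, so that $v(x)=[j(x)]$. The involution $\sigma(a)$ depends only on $[a]$.

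If $\kappa(a)=n$, then $\psi(g)=n^{-1}\bar gn$ is an involution of $\wh G$, and
\begin{equation}\label{eq:psi}
\kappa(ag)=n\,\psi(g)^{-1}g,\qquad aga^{-1}\text{ is even}\iff\psi(g)=g.
\end{equation}

\begin{lemma}\label{lem:rank1}
Let $a\in\wh G$.
\begin{itemize}
\item[i)] There is $b\in\wh B$ with $\kappa(ab)\in\wh N$.
\item[ii)] If $\sigma(a)=1$, then $[a]$ is closed.
\item[iii)] If $s$ is a descent of $\sigma(a)$, then the $s$-line through $a\wh B$ lies in $[a]$ with the exception of one or two points. At these points $\sigma$ takes the value $s\circ\sigma(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Multiplying $a$ on the right by an element of $\wh U$, we may assume that $\kappa(a)=nu$ with $n\in\wh N$ and $u\in\wh U$. From $\bar n\bar u=u^{-1}n^{-1}$ we get $\bar n=n^{-1}$ and $\psi(u)=u^{-1}$, where $\psi(g)=n^{-1}\bar gn$. The square root $r$ of $u$ in the pro-unipotent group $\wh U\cap\psi(\wh U)$ satisfies $\psi(r)=r^{-1}$. Thus $nu=\bar r^{-1}nr$, and $\kappa(ar^{-1})=n$.

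ii) We may assume that $\kappa(a)=t\in T_0$. The set $Y=\{a'\wh B\mid\kappa(a')\in t\wh U\}$ is closed and contains $[a]$. Let $Z\subset Y$ be an irreducible subvariety, and lift it locally to a family $a'$ in $\wh G$. The element $r=(t^{-1}\kappa(a'))^{1/2}$ depends algebraically on $a'$. By the proof of i) we have $\kappa(a'r^{-1})=\kappa(a)$, so $a'r^{-1}a^{-1}$ is a family of even elements. Hence $Z$ lies in a single $\wh K$-orbit. For every Schubert variety $X$, the set $[a]\cap X$ is therefore a union of irreducible components of $Y\cap X$.

iii) We may assume that $\kappa(a)=n\in\wh N$. Then $\psi$ acts on the roots as $\sigma=\sigma(a)$. Let $s=s_\alpha$.

Suppose that $\sigma\alpha\ne-\alpha$. Then $\psi(f_\alpha)$ lies in the nilradical of $\Lie\wh P_s$. The group $\{\exp t(f_\alpha+\psi f_\alpha)\mid t\in\Bbbk\}\subset n_\alpha\wh Un_\alpha^{-1}$ is fixed by $\psi$, and it acts on $\wh P_s/\wh B$ as $\exp(\Bbbk f_\alpha)$ does. By \eqref{eq:psi}, the line lies in $[a]$ except for $an_\alpha\wh B$. At this point $\sigma$ takes the value $s\sigma s$.

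Suppose that $\sigma\alpha=-\alpha$. Then $\psi$ preserves the simple group $G_\alpha$ of rank one attached to $\alpha$, and exchanges its standard Borel subgroups $B_\alpha$ and $B_\alpha^-$. The torus $(G_\alpha^\psi)^\circ$ is transitive on the complement of two points of $G_\alpha/B_\alpha$. These points correspond to $\psi$-stable Borel subgroups $gB_\alpha g^{-1}$, so the base point is not one of them. For such $g$ we have $\psi(g)^{-1}g\in n_\alpha B_\alpha$, and \eqref{eq:psi} gives $\sigma(ag)=\sigma s$.
\end{proof}

Let $l=L(\sigma(a))$. By iii) we can choose $a=a_l,a_{l-1},\dots,a_0$ and descents $s_i$ of $\sigma(a_i)$ such that $a_{i-1}\in a_i\wh P_{s_i}$ and $\sigma(a_{i-1})=s_i\circ\sigma(a_i)$. Then $\sigma(a_0)=1$. Any descent of $\sigma(a)$ can serve as $s_l$.

\begin{proposition}\label{prop:subword}
We have $\ol{[a]}=\wh Ka_0\wh B\wh P_{s_1}\cdots\wh P_{s_l}/\wh B$. Every point of this set lies on an irreducible variety $Z\subset\wh G/\wh B$ in which $Z\cap[a]$ is dense.
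\end{proposition}

\begin{proof}
The right-hand side contains $[a]$. It is closed by Lemma~\ref{lem:rank1} ii), because the $s$-lines meeting a closed set have closed union. Consider the irreducible varieties $Z_i=a_0\wh B\wh P_{s_1}\cdots\wh P_{s_i}/\wh B$. If $[a_{i-1}]\cap Z_{i-1}$ is dense in $Z_{i-1}$, then the $s_i$-lines through its points have dense union in $Z_i$. Each of these lines is a $\wh K$-translate of $a_i\wh P_{s_i}/\wh B$. Hence $[a_i]\cap Z_i$ is dense in $Z_i$ by Lemma~\ref{lem:rank1} iii). Both claims follow by taking for $Z$ the $\wh K$-translates of $Z_l$.
\end{proof}

\begin{remark}\label{rem:explicit}
Thus the orbits in $\ol{[a]}$ are obtained from $[a_0]$ in $l$ steps. At step $i$ one adds the orbits which meet an $s_i$-line through an orbit already found.

For $m=1$ this is a computation in $\wh N$. The group $G(\Bbbk((z^2)))$ is generated by its root subgroups, so it equals $\wh K$. By Lemma~\ref{lem:rank1} i), $\kappa$ then identifies the orbits with the $T_0$-conjugacy classes of elements $n\in\wh N$ with $\bar n=n^{-1}$. By \eqref{eq:psi}, the classes on an $s_\alpha$-line through the class of $n$ are
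\begin{itemize}
\item $n$ and $\bar n_\alpha^{-1}nn_\alpha$, if $\psi(\alpha)\ne\pm\alpha$;
\item $n$ alone, if $\psi(e_\alpha)=e_\alpha$;
\item $n$, $nn_\alpha$ and $nn_\alpha^2$, if $\psi(e_\alpha)=-e_\alpha$.
\end{itemize}
Every line contains a point of one of these three kinds.
\end{remark}

\section{The strata of the nilpotent cone}\label{sec:strata}

Fix $e\in\N$ with a triple. The element $a_e=j(e)\exp(-\hat f)$ satisfies $\kappa(a_e)=n_e$. Let $\psi$ be the corresponding involution \eqref{eq:psi}.

The operator $\partial-h/2$ commutes with $\hat e,h,\hat f$ and has finite dimensional eigenspaces. Therefore $\bigoplus_d\wh\g_d$ is a direct sum of irreducible graded $\mathfrak{sl}_2$-modules, which we call \emph{strings}. A string of type $[p,q]$ has one line in each degree $d\in[p,q]$, and this line has weight $2d-p-q$. We record four properties.
\begin{itemize}
\item[(S1)] $\psi$ maps $\wh\g_d(i)$ onto $\wh\g_{d-i}(-i)$. In particular it induces an involution of $M$.
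\item[(S2)] $\fm$ is the sum of the degree zero lines of the strings of type $[-q,q]$, and $\psi$ acts on such a line by $(-1)^q$.
\item[(S3)] The types $[p,q]$ and $[-q,-p]$ occur equally often, because the Killing form pairs $\g_d$ with $\g_{-d}$.
\item[(S4)] $e\in\N_r$ if and only if no string covers the interval $[-2,r-2]$.
\end{itemize}

Put $H_e=(M^\psi)^\circ Q^u$. As $C_e\subset M^\psi Q^u$ normalizes $H_e$, this group depends only on $e$, and $H_{ge}=gH_eg^{-1}$ for $g\in G_0$. We now \emph{define}
\[
\Sigma(e)=B_0H_e\,e .
\]
Theorem~\ref{thm:strata} will show that this agrees with the definition in the introduction.

The sets $\Sigma(ge)$ are the preimages of the $B_0$-orbits under the smooth map $G_0e\to G_0/H_eC_e$. There are finitely many such orbits, because $M^\psi$ is a symmetric subgroup of $M$ \cite{Sp}. Thus the sets $\Sigma(x)$ form a finite partition of $\N$ into smooth irreducible locally closed subvarieties. The boundary of $\Sigma(e)$ inside $G_0e$ is a union of such sets of smaller dimension. The codimension of $\Sigma(e)$ in $G_0e$ is
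\begin{equation}\label{eq:codim}
c=\dim\g_0/(\fb_0+\Lie H_e).
\end{equation}

\begin{lemma}\label{lem:const}
The maps $v$ and $\sigma$ are constant on $\Sigma(e)$.
\end{lemma}

\begin{proof}
The elements $g\in G_0$ such that $g\wh P^u$ meets $a_e^{-1}\wh Ka_e$ form a group. By \eqref{eq:psi} it contains $(M^\psi)^\circ$. If $\xi\in\g_0(i)$ with $i>0$, then $\psi\xi\in\Lie\wh P^u$ by (S1). So $\exp t(\xi+\psi\xi)$ is a family of $\psi$-fixed elements lying in $\exp(t\xi)\wh P^u$. The group therefore contains $H_e$. For $g\in H_e$ we get
\[
j(g^{-1}e)=g^{-1}j(e)g\in\wh Ka_eg\wh P^u=\wh Ka_e\wh P^u,
\]
so $v(g^{-1}e)=v(e)$. Clearly $v$ is $B_0$-invariant, and $v$ determines $\sigma$.
\end{proof}

Say that a triple is \emph{adapted} if $h\in\ft_0$ and $\psi(T_0)=T_0$. In that case $n_e$ normalizes $\ft_0$ and sends $\partial$ to $\partial-h$. So $n_e\in\wh N$ represents $\sigma(e)$, and
\begin{equation}\label{eq:h}
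h=\partial-\sigma(e)\partial .
\end{equation}

\begin{lemma}\label{lem:adapted}
Every $\Sigma(e)$ contains an element with an adapted triple.
\end{lemma}

\begin{proof}
The group $B_0\cap Q$ contains a maximal torus of $G_0$. After conjugating the triple by $Q^u$, we may assume that this torus lies in $M$. Then $B_0\cap M$ is a Borel subgroup of $M$, so it contains a $\psi$-stable maximal torus \cite{Sp}. The Lie algebra of this torus contains $h$, which is central in $\fm$. Conjugation by $B_0$ carries the torus to $T_0$.
\end{proof}

\begin{theorem}\label{thm:strata}
Let $\rho_k=\dim(\ad e)^{4k+1}\g_{-2k}$. Then $\dim\Sigma(e)=L(\sigma(e))-\sum_{k\ge1}\rho_k$. Moreover, the sets $\Sigma(x)$ are the connected components of the fibers of $\sigma$.
\end{theorem}

\begin{proof}
We may assume that the triple is adapted. Write $\sigma=\sigma(e)$. Since $\rho_0=\dim G_0e$, we must show that $L(\sigma)+c=\sum_{k\ge0}\rho_k$.

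By (S1), the inversions of $\sigma$ fall into four families, according to their degree $d$ and weight $i$.
\begin{itemize}
\item All the roots with $d<0<d-i$. Let $\nu$ be their number.
\item The roots of $B_0$ with $i<0$. Let $b$ be their number.
\item Those with $d=i<0$. They correspond to the previous ones under $\alpha\mapsto-\sigma\alpha$.
\item The inversions among the roots of $M$. Let $\ell_M$ be their number.
\end{itemize}
Hence $\ell(\sigma)=\nu+2b+\ell_M$. By \eqref{eq:codim}, we have $c=\frac12\dim\g_0/\fm-b+c_M$, where $c_M$ is the codimension of $(\fb_0\cap\fm)+\fm^\psi$ in $\fm$.

Sort the roots $\alpha$ of $M$ by the signs of $\alpha$ and $\sigma\alpha$, and write accordingly
\[
\fm=\ft_0\oplus\fm_{++}\oplus\fm_{--}\oplus\fm_{+-}\oplus\fm_{-+}.
\]
The involution $\psi$ exchanges the last two summands, each of dimension $\ell_M$. So $c_M$ is the dimension of the $(-1)$-eigenspace of $\psi$ in $\fm_{--}$, and by duality also in $\fm_{++}$. Since $\sigma$ fixes $\partial-h/2$, the $(-1)$-eigenspace in $\ft_0$ has dimension $\rk(1-\sigma)$. Thus $\dim\fm/\fm^\psi=\rk(1-\sigma)+2c_M+\ell_M$. Adding up, we obtain
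\begin{equation}\label{eq:count}
2L(\sigma)+2c=\nu+\dim\g_0/\fm^\psi .
\end{equation}

We compare the right-hand side with $2\sum_{k\ge0}\rho_k$ string by string. Note that $\rho_k$ counts the strings covering $[-2k,2k+1]$. Only the types $[-p,q]$ with $p,q\ge0$ contribute to either side, and such a string contributes $\min(p,q)$ to $\nu$.

By (S2), a string of type $[-p,p]$ contributes $2\lceil p/2\rceil$ to \eqref{eq:count}, while it contributes $\lceil p/2\rceil$ to $\sum\rho_k$. By (S3) the other strings come in pairs of types $[-p,q]$ and $[-q,p]$, with $p<q$. A pair contributes $2(p+1)$ to \eqref{eq:count}, and $(\lfloor p/2\rfloor+1)+\lceil p/2\rceil=p+1$ to $\sum\rho_k$. This proves the formula.

Suppose that $\sigma(x)=\sigma(y)$. By \eqref{eq:h}, adapted triples in $\Sigma(x)$ and $\Sigma(y)$ have the same $h$. So both sets lie in one $G_0$-orbit, and by the formula they have the same dimension. If they are distinct, neither meets the closure of the other. The last claim follows.
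\end{proof}

\section{The Bruhat order on $\N_4$}\label{sec:four}

Let $\fk\subset\wh\g$ be the subalgebra of even elements, and let $\fk_+=\wh\g_0\oplus\wh\g_2\oplus\wh\g_4\oplus\cdots$. For $y\in\N$ put $\fk_y=\fk\cap\Ad(j(y))\Lie\wh P$. The hypothesis on the height enters only through the next lemma.

\begin{lemma}\label{lem:sum}
If $y\in\N_4$, then $\fk=\fk_++\fk_y$.
\end{lemma}

\begin{proof}
The subalgebra $\fk_y$ contains all the elements of $\fk$ supported in sufficiently negative degrees. So it suffices to decompose $\xi\in\wh\g_{-d}$ for even $d\ge2$. Put $A=\ad\hat y$. As $A^{d-2}\xi\in\wh\g_{-2}$, we have $A^{d+3}\xi=0$. Choose $c_0$, and then $c_2$, so that the series $e^{-t/2}(1+c_0t^d+c_2t^{d+2})$ has no term in $t^{d+1}$ or $t^{d+2}$. The element
\[
\xi'=\xi+c_0A^d\xi+c_2A^{d+2}\xi
\]
is even, and $e^{-A/2}\xi'$ has no component of positive degree. Thus $\xi'\in\fk_y$ and $\xi-\xi'\in\fk_+$.
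\end{proof}

For $u\in\wh U^-$, the loop $\kappa(u)$ is a polynomial in $z^{-1}$ with value $1$ at $\infty$. Its formal logarithm lies in $z^{-1}\g[[z^{-1}]]$. The coefficient of $z^{-1}$ defines a morphism $\pi:\wh U^-\to\g_1$, and $\pi(j(x))=x$.

\begin{proposition}\label{prop:key}
Let $y\in\N_4$, and let $u\in\wh U^-$ satisfy $u\wh B\in v(y)$. Then $\kappa(u)=\exp(z^{-1}\pi(u))$ and $\pi(u)\in\Sigma(y)$.
\end{proposition}

\begin{proof}
By the definition of $\wh K$, there are an irreducible affine variety $Z$, a family $k(\zeta)$ of even elements, and points $\zeta_0,\zeta_1\in Z$ with $k(\zeta_0)=1$ and $k(\zeta_1)j(y)\in u\wh B$. Since $\wh U^-\wh B$ is open, after shrinking $Z$ around these two points we can write
\[
k(\zeta)j(y)=u(\zeta)b(\zeta)
\]
with algebraic families $u(\zeta)\in\wh U^-$ and $b(\zeta)\in\wh B$. Here $u(\zeta_0)=j(y)$ and $u(\zeta_1)=u$.

We claim that the coefficients of $z^{-2},z^{-3},\dots$ in $\log\kappa(u(\zeta))$ vanish on $Z$. They are regular maps and $Z$ is irreducible. By Krull's intersection theorem, it suffices to check this over the quotient $R$ of $\Bbbk[Z]$ by an arbitrary power of the maximal ideal of $\zeta_0$.

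Let $I$ be the maximal ideal of $R$, and regard $k$, $u$, $b$ as $R$-valued points. Then $k\in\exp(\fk\otimes I)$. We can factor $k=k_1k_2$ with $k_1\in\exp(\fk_+\otimes I)$ and $k_2\in\exp(\fk_y\otimes I)$. Indeed, suppose that $k=k_1\exp(\eta)k_2$ with $\eta\in\fk\otimes I^i$. Split $\eta$ by Lemma~\ref{lem:sum} and absorb the two parts in $k_1$ and $k_2$. This replaces $i$ by $i+1$, and $I$ is nilpotent.

It follows that $u=k_1j(y)g$, where $g=j(y)^{-1}k_2j(y)b^{-1}\in G(R[[z]])$. Since $u$, $k_1$ and $j(y)$ belong to $G(R[z^{-1}])$, the loop $g$ is constant. As $k_1$ is even, $\kappa(u)=g^{-1}\exp(\hat y)g$. Its logarithm has only a term in $z^{-1}$, which proves the claim.

Thus $\kappa(u(\zeta))=\exp(z^{-1}x(\zeta))$ with $x(\zeta)=\pi(u(\zeta))$. This exponential is a polynomial, so $x(\zeta)$ is nilpotent. Moreover $\sigma(x(\zeta))=\sigma(u(\zeta))=\sigma(y)$ and $x(\zeta_0)=y$. Since $Z$ is connected, Theorem~\ref{thm:strata} gives $x(\zeta_1)\in\Sigma(y)$.
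\end{proof}

\begin{theorem}\label{thm:four}
Let $y\in\N_4$. Then
\[
\Sigma(y)=\{x\in\N\mid v(x)=v(y)\},\qquad\ol{\Sigma(y)}=\{x\in\N\mid v(x)\le v(y)\}.
\]
In particular $\ol{\Sigma(y)}$ is a union of strata.
\end{theorem}

\begin{proof}
Both inclusions $\subset$ follow from Lemma~\ref{lem:const} and the continuity of $j$. Proposition~\ref{prop:key} with $u=j(x)$ completes the first equality.

Let $v(x)\le v(y)$. By Proposition~\ref{prop:subword}, the point $j(x)\wh B$ lies on an irreducible variety $Z$ in which $Z\cap v(y)$ is dense. Intersect $Z$ with the open cell $\wh U^-\wh B/\wh B\simeq\wh U^-$, which contains this point. By Proposition~\ref{prop:key}, $\pi$ maps a dense subset of the intersection into $\Sigma(y)$. Hence $x=\pi(j(x))\in\ol{\Sigma(y)}$. The last claim follows from Lemma~\ref{lem:const}.
\end{proof}

\section{The Bruhat order on $\N_3$ and on $\N_2$}\label{sec:three}

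We argue by induction on the descents which come from $G_0$. The induction stops at strata whose closure is a linear space.

\begin{proposition}\label{prop:base}
Let $y\in\N_3$, and suppose that no simple reflection of $G_0$ is a descent of $\sigma=\sigma(y)$. Then $Y=\{x\in\N\mid\sigma(x)\le\sigma\}$ is contained in $\ol{\Sigma(y)}$.
\end{proposition}

\begin{proof}
Choose $e\in\Sigma(y)$ with an adapted triple. If $\alpha$ is a root of $B_0$, then $\sigma\alpha$ is positive and has degree $-\alpha(h)$. Hence $\alpha(h)\ge0$, and $\sigma$ permutes the positive roots of $M$. So the sum $\lambda$ of the positive coroots of $M$ lies in $\fm^\psi$. By (S2) and (S4), $\fm^\psi$ centralizes $e$. Put
\[
\mu=h/2-\partial+\epsilon\lambda,
\]
where $\epsilon>0$ is rational and $|\epsilon\,\alpha(\lambda)|<1/2$ for all roots $\alpha$. Then $\sigma\mu=\mu$ and $[\mu,\hat e]=0$. We claim that
\begin{equation}\label{eq:star}
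\text{a negative root $\gamma$ with $\gamma(\mu)\ge0$ has degree $1$ and weight at least $2$.}
\end{equation}
Indeed, its degree $d\ge0$ and its weight $i$ satisfy $i\ge2d$. If $d=0$, then $i=0$ and $\gamma(\lambda)<0$, a contradiction. If $d\ge2$, then some string covers $[d-i,d]\supset[-2,2]$, against (S4).

Let $\fa\subset\g_1$ correspond to the sum of the nonnegative eigenspaces of $\mu$ in $\wh\g_1$. The analogous sum in $\g_0$ is $\fb_0$. So $\fa$ is $B_0$-stable and contains $e$. Moreover $\fa\subset\g_1(\ge2)\subset[\g_0,e]$. Since $\mu$ commutes with $\hat e$, we get $\fa=[\fb_0,e]$. Thus $\fa=\ol{B_0e}$, and it is enough to prove that $Y\subset\fa$.

The set $Y$ is closed and $T_0$-stable. It is also a cone, because rescaling $z$ preserves each double coset of $\wh B$. Suppose that $x\in Y\smallsetminus\fa$. The convex hull of the roots occurring in $\hat x$ has a vertex $\beta$ with $\beta(\mu)<0$. The corresponding component of $x$ lies in the closure of $\Bbbk^*T_0x$, hence in $Y$. It is nilpotent, so $\beta$ is real. We have found
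\begin{equation}\label{eq:beta}
\text{a real root $\beta$ of positive degree with $\beta(\mu)<0$ and $s_\beta\le\sigma$.}
\end{equation}

We now change the positive system, and with it the Bruhat order, keeping $\sigma$, $\mu$ and the degree fixed. As long as there is a simple root $\alpha$ with $\alpha(\mu)<0$, we apply $s=s_\alpha$ to the positive system. At each step the number of positive roots which are negative on $\mu$ drops by one. This number is finite by \eqref{eq:star}, so the process ends. Along the way, a positive root which is positive on $\mu$ remains positive. In particular $\gamma=-\alpha$ was negative at the start, so \eqref{eq:star} applies to it. Likewise a root as in \eqref{eq:beta} is negative at every stage.

We show that \eqref{eq:beta} persists, possibly with another $\beta$. The root $\sigma\gamma$ has degree $1-\gamma(h)<0$ and is positive on $\mu$, so it is positive at every stage. Hence $s$ is a descent of $\sigma$. As $\sigma\alpha$ and $\alpha$ take the same nonzero value on $\mu$, we have $\sigma\alpha\ne-\alpha$ and $s\circ\sigma=s\sigma s$. Put $\tau=\min(s_\beta,s\circ s_\beta)$. Lemma~\ref{lem:lift} gives $\tau\le s\sigma s$. This means that $s\tau s\le\sigma$ in the new Bruhat order. There are two cases.
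\begin{itemize}
\item If $\langle\beta,\gamma^\vee\rangle>0$, then $s_\beta\alpha=\alpha+n\beta$ with $n>0$. Since $\beta$ is negative and different from $-\alpha$, so is $s_\beta\alpha$. Thus $\tau=ss_\beta s$, and we keep $\beta$.
\item Otherwise $s_\beta\alpha$ is positive and $\tau=s_\beta$. We replace $\beta$ by $s\beta=\beta+n\gamma$, where $n\ge0$. Either $n=0$, or $s\beta$ has degree at least 2 and is negative on $\mu$ by \eqref{eq:star}.
\end{itemize}

At the end $\mu$ is dominant. Its stabilizer is then generated by simple reflections, so it is closed downwards for the Bruhat order. It contains $\sigma$, hence $s_\beta$. This contradicts $\beta(\mu)<0$.
\end{proof}

\begin{theorem}\label{thm:three}
If $y\in\N_3$, then $\ol{\Sigma(y)}=\{x\in\N\mid\sigma(x)\le\sigma(y)\}$.
\end{theorem}

\begin{proof}
The right-hand side is closed and contains $\Sigma(y)$. For the other inclusion, let $\sigma(x)\le\sigma(y)$ and use induction on $L(\sigma(y))$. By Proposition~\ref{prop:base} we may assume that a simple reflection $s$ of $G_0$ is a descent of $\sigma(y)$. Let $P_s\subset G_0$ be its minimal parabolic subgroup.

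For $x'\in\N$, the $s$-line through $j(x')\wh B$ consists of the points $j(x')p\wh B$ with $p\in P_s$, and $[j(x')p]=v(p^{-1}x')$. By Proposition~\ref{prop:subword}, $\ol{v(y)}$ is a union of $s$-lines. So $\ol{\Sigma(y)}$ is $P_s$-stable by Theorem~\ref{thm:four}.

By Lemma~\ref{lem:rank1} iii), there are $y'\in P_sy$ and $x'\in P_sx$ with
\[
\sigma(y')=s\circ\sigma(y),\qquad\sigma(x')=\min(\sigma(x),s\circ\sigma(x)).
\]
Lemma~\ref{lem:lift} gives $\sigma(x')\le\sigma(y')$, so $x'\in\ol{\Sigma(y')}$ by induction. Since $\ol{\Sigma(y)}$ is a $P_s$-stable union of strata, it contains $\ol{\Sigma(y')}$ and therefore $x$.
\end{proof}

\begin{proposition}\label{prop:param}
Every stratum in $\N_3$ contains $e_S$ for a unique strongly orthogonal set $S$. Every stratum in $\N_2$ is a $B_0$-orbit.
\end{proposition}

\begin{proof}
Let $e\in\N_3$ have an adapted triple. By (S3) and (S4), the centralizer of $\partial-h/2$ in $\wh\g$ is $\wh\g_{-1}(-2)\oplus\fm\oplus\wh\g_1(2)$. This is a reductive Lie algebra, and $\hat e$ lies in the abelian nilradical $\wh\g_1(2)$ of a parabolic subalgebra. By \cite{Pa2}, every Borel orbit in an abelian ideal contains a sum of root vectors over a strongly orthogonal set. As the nilradical acts trivially on itself, $e$ is conjugate under $B_0\cap M$ to some $e_S$.

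For uniqueness, let $e_S\in\N_3$ and let $\Gamma$ be the set of roots $\gamma$ of degree 1 with $\sigma_{\wh S}\gamma=-\gamma$. Each $\gamma\in\Gamma$ equals $\sum_{\beta\in\wh S}\frac12\langle\gamma,\beta^\vee\rangle\beta$. Taking degrees shows that the coefficients add up to 1, so $\gamma(h_S)=2$. If the coefficient of $\beta$ were negative, then $\gamma+\beta$ would be a root of degree 2 and weight 4, against (S4). So $\wh S$ is the set of vertices of the convex hull of $\Gamma$, and $\sigma_{\wh S}$ determines $S$.

Finally let $e\in\N_2$. The algebra $\Lie H_e$ is spanned by the degree zero lines of the strings of type $[-p,q]$ with $p>q\ge0$, or with $p=q$ even. If $q\ge1$, such a string covers $[-2,1]$, which is impossible. So $q=0$, and $H_e$ fixes $e$.
\end{proof}

This completes the proof of Theorem~\ref{main1} and of its corollary.

\begin{remark}\label{rem:sharp}
Let $m=1$. The bounds in Theorem~\ref{main1} are optimal.

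i) Every $G$-orbit of height at least 3 contains a stratum which is not a $B$-orbit. Indeed, if $h$ is antidominant, then $[\fb,e]\subset\g(\le2)$, whereas $\Sigma(e)\supset e+\g(\ge3)$.

ii) In height 4 the involutions do not separate the strata. In $\mathfrak{sl}_4$ take $e=E_{12}+E_{24}$ and $e'=E_{13}+E_{34}$, with $h=\mathrm{diag}(2,0,0,-2)$. The monomial matrices $n_e$ and $n_{e'}$ have the same image in $\wh W$. In both cases $\fm^\psi$ is diagonal, so $H_e,H_{e'}\subset B$. The two strata are therefore the distinct orbits $Be$ and $Be'$.

iii) In height 5 the closure of a stratum need not be a union of strata. In type $E_6$, with Bourbaki's numbering, the orbit $2A_2+A_1$ has dominant characteristic $h=\varpi_1^\vee+\varpi_4^\vee+\varpi_6^\vee$ \cite{CM}. The dense subset $Qe\subset\g(\ge2)$ is a union of strata, so $\g(\ge2)$ is the closure of one of them. The set
\[
S=\{\alpha_1+\alpha_2+\alpha_3+\alpha_4,\ \ \alpha_2+\alpha_3+2\alpha_4+\alpha_5,\ \ \alpha_2+\alpha_4+\alpha_5+\alpha_6\}
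\]
is orthogonal, and $e_S\in\g(2)$. The root $\gamma=\alpha_2+\alpha_4$ satisfies $\gamma(h_S)=3$ and $\gamma(h)=1$. So $e_S+e_\gamma$ lies in $\Sigma(e_S)$ but not in $\g(\ge2)$.
\end{remark}

\section{Strongly orthogonal sets of arbitrary height}\label{sec:orth}

In this section $m=1$. If $S\subset\Phi$ is strongly orthogonal, then $e_S\in\N_4$ and $\mathbb ZS\cap\Phi=S\cup(-S)$ \cite[Proposition 2.1 and Lemma 2.6]{GMP}.

\begin{proof}[Proof of Theorem \ref{main2}]
Take $(e,h,f)=(e_S,h_S,f_S)$ and let $\mathfrak c=\Lie C_e$. By Theorem~\ref{thm:strata} and \eqref{eq:codim},
\[
L(\sigma_{\wh S})-\dim Be=\dim\,(\fb+\Lie H_e)/(\fb+\mathfrak c).
\]
We compute this quotient weight by weight. It vanishes in negative weights.

In weight $i>0$, $\ad e$ identifies it with $\g(i+2)/[\fb(i),e]$. Let $\alpha$ be a root of weight $i$, and suppose that $\gamma=\alpha+\beta$ is a root for some $\beta\in S$. For any other $\beta'\in S$, the vector $e_{\beta'}$ commutes with $f_\beta$. It also commutes with $e_\gamma$, since $\g(\ge5)=0$. Hence it commutes with $e_\alpha$, and $[e_\alpha,e]$ spans $\g_\gamma$. So $[\fb(i),e]$ is the sum of the root spaces $\g_\gamma\subset\g(i+2)$ with $\gamma\in S+\Phi^+$. The positive weights thus contribute the second term of $d(S)$.

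By (S2), $\fm^\psi=\mathfrak c(0)\oplus V$ with $V=(\ad f)^2\g(4)\simeq\g(4)$. Weight zero contributes the first term of $d(S)$, provided that $V\cap(\fb(0)+\mathfrak c(0))=0$. To check this, let $\gamma$ be a root of weight 4 and put $w=\prod_{\beta\in S}s_\beta$. The integers $\langle\gamma,\beta^\vee\rangle$ are nonnegative, because $\gamma+\beta\notin\Phi$, and their sum is 4. Hence
\[
\langle w\gamma,\gamma^\vee\rangle=2-\sum_{\beta\in S}\langle\gamma,\beta^\vee\rangle\langle\beta,\gamma^\vee\rangle\le-2 .
\]
So $w\gamma=-\gamma$, and $\gamma\in\mathbb QS\smallsetminus\mathbb ZS$. Let $\mathfrak r$ be the sum of the root spaces $\g_\alpha$ with $\alpha\in\mathbb QS\smallsetminus\mathbb ZS$. The projection onto $\mathfrak r$ given by the root decomposition commutes with the triple and preserves $\fb$. In particular $V\subset\mathfrak r$.

Suppose that $\xi+\eta\in\fb$ with $\xi\in V$ and $\eta\in\mathfrak c(0)$. After projecting, we may assume that $\eta\in\mathfrak r$. On $\mathfrak r\cap\fm$ the involution $\psi$ exchanges opposite root spaces, so it fixes no nonzero element of $\fb\cap\mathfrak r\cap\fm$. Thus $\xi+\eta=0$ and $\xi=0$. This proves the dimension formula.

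If $d(S)=0$, then $e_S\in\N_3$ and $Be_S$ is dense in $\Sigma(e_S)$, so Theorem~\ref{thm:three} describes its closure. If $d(S)>0$, then $\{x\in\N\mid\sigma(x)\le\sigma_{\wh S}\}$ contains $\Sigma(e_S)$, whose dimension exceeds $\dim Be_S$.
\end{proof}

For example, in type $D_4$ take $S=\{\alpha_1,\alpha_3,\alpha_4\}$ and $R=\{-\alpha_2\}$. Then $e_S$ has height 3 and $-\alpha_2$ has weight 3. So $e_S+\Bbbk e_R\subset\Sigma(e_S)$, which gives $\sigma_{\wh R}\le\sigma_{\wh S}$. However $e_R\notin\ol{Be_S}$, because $e_S\in\fb$. We end by showing that no short list of other invariants can repair \eqref{eq:gmp}.

\begin{proposition}\label{prop:exp}
Let $\Phi$ be of type $D_{6k-2}$. Suppose that $F_1,\dots,F_r$ are real valued functions on the strongly orthogonal subsets of $\Phi$, such that $Be_R\subset\ol{Be_S}$ if and only if $F_i(R)\le F_i(S)$ for all $i$. Then $r\ge\binom{2k}{k}$.
\end{proposition}

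\begin{proof}
Put $n=3k-1$. Let $w$ be the permutation of $\{1,\dots,n\}$ which reverses $1,\dots,2k$ and fixes the other indices. In the usual $\varepsilon$-notation set $\eta_i=\varepsilon_{n+w(i)}$. For $I\subset\{1,\dots,n\}$ consider the orthogonal set
\[
S_I=\{\varepsilon_i-\eta_i\mid 1\le i\le n\}\cup\{\varepsilon_i+\eta_i\mid i\in I\}.
\]

The roots $\varepsilon_i\mp\eta_j$ with $i,j\le n$ form the degree one part of the $\mathbb Z$-grading defined by the simple root $\alpha_n$. We identify the sum of their root spaces with the space of pairs $(X,Y)$ of $n\times n$ matrices. The Borel subgroup $B'\subset B$ of the corresponding Levi subgroup acts through the maps
\[
(X,Y)\mapsto(bXc^{-1},bYc^t),\qquad(X,Y)\mapsto(X,Y+XA).
\]
Here $b$ is upper triangular, $c_{ji}=0$ unless $w(j)\le w(i)$, and $A$ is skew-symmetric. We may take $e_{S_I}=(1,E_I)$, where $E_I=\sum_{i\in I}E_{ii}$. Projecting onto degree one shows that closure relations among these elements are the same for $B$ and for $B'$.

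Let $J,J'$ be distinct $k$-element subsets of $\{1,\dots,2k\}$, and let $J^*=\{1,\dots,n\}\smallsetminus J$. We claim that
\begin{equation}\label{eq:crown}
e_{S_{J'}}\in\ol{Be_{S_{J^*}}},\qquad e_{S_J}\notin\ol{Be_{S_{J^*}}}.
\end{equation}

For the first relation, choose $j_0\in J'\smallsetminus J$ and an injection $\phi:J'\to J^*$ which fixes $j_0$ and sends the other elements into $\{2k+1,\dots,n\}$. Act on $(1,E_{J^*})$ with $b=c=t\cdot1+\sum_{j\in J'}E_{j,\phi(j)}$. The limit for $t\to0$ is $(1,E_{J'})$.

For the second relation, note that the pairs whose first entry lies in the $B'$-orbit of $1$ form a homogeneous bundle over that orbit. So $(1,E_J)$ lies in the closure of $B'(1,E_{J^*})$ only if it lies in the closure of the orbit under the stabilizer of $X=1$. This stabilizer is defined by $b=c$, which forces $b_{ji}=0$ for distinct $i,j\le2k$. On its orbit we have $Y+Y^t=2bE_{J^*}b^t$, and the $J\times J$ block of this matrix has rank at most $k-1$. For $Y=E_J$ the block has rank $k$. This proves \eqref{eq:crown}.

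For each $J$, some $F=F_i$ therefore satisfies $F(S_J)>F(S_{J^*})$. If the same $F$ did so for $J'\ne J$, then \eqref{eq:crown} would give
\[
F(S_J)>F(S_{J^*})\ge F(S_{J'})>F(S_{J'^*})\ge F(S_J),
\]
which is absurd. Hence $r\ge\binom{2k}k$.
\end{proof}

\end{document}
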